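# Truthful Scheduling on Related Machines with Precedence Constraints: A Constant-Loss Reduction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study scheduling on $m$ related machines whose speeds are private. With precedence constraints, the makespan can be approximated within $O(\log m/\log\log m)$, but the best known truthful mechanism, from 2008, has ratio $O(m^{2/3})$. We close this gap. Every $\rho$-approximation algorithm can be converted, as a black box and in polynomial time, into a deterministic truthful $O(\rho)$-approximation mechanism. With randomization, the same holds for every monotone norm of the job completion times, with precedence constraints and release dates. We also give a deterministic truthful constant-factor mechanism for the weighted completion time of independent jobs, for which Archer and Tardos proved a constant lower bound in 2001.

## 1. Introduction

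### Model

There are $n$ jobs with sizes $p_j>0$, release dates $r_j\ge 0$ and a partial order $\prec$. These data are public. There are $m\ge2$ machines, and machine $i$ has a private speed $s_i$.

A schedule runs each job $j$ on one machine $i$, without interruption, for time $p_j/s_i$. A job cannot start before its release date or before its predecessors finish. The *work* $W_i$ is the total size assigned to machine $i$. The machine's utility is its payment minus $W_i/s_i$.

The objective is $f(C)$, where $C$ is the vector of job completion times and $f$ is a monotone norm given by an evaluation oracle. Examples are the makespan $\max_j C_j$ and the weighted completion time $\sum_jw_jC_j$ with $w_j>0$.

A mechanism is *truthful* if reporting the true speed is a dominant strategy. A randomized mechanism is *universally truthful* if this holds for every outcome of its coins. It is *truthful in expectation* if this holds for expected utility.

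### Previous results

Archer and Tardos [1] introduced the model. For independent jobs and objectives such as the makespan or $\ell_p$ norms of machine loads, truthful approximation schemes are known [3, 5, 6]. Two basic cases have remained open.

**Precedence constraints.** Ignoring incentives, Chudak and Shmoys [4] gave an $O(\log m)$-approximation for makespan and for weighted completion time. Li [12] improved both to $O(\log m/\log\log m)$. To my knowledge, the best truthful ratio for makespan is the $O(m^{2/3})$ of Krumke, Schwahn, van Stee and Westphal [10]. Thielen and Krumke [15] gave a general scheme that also covers release dates and weighted completion time. I know of no earlier truthful ratio $m^{o(1)}$ for either objective, even with randomization.

**Weighted completion time.** Even for independent jobs, no deterministic truthful mechanism has ratio below $2/\sqrt3$ [1]. I know of no earlier constant upper bound.

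There is no generic way to close such gaps. Black-box reductions for makespan are impossible in general single-parameter settings [2]. On unrelated machines, truthfulness in expectation was recently shown to force ratio $(m+1)/2$ [17].

### New results

A *$\rho$-approximation black box* is a deterministic algorithm $\mathcal A$ that returns a $\rho$-approximate schedule of the given jobs, with release dates ignored, on any list of at most $m$ speeds. No monotonicity is assumed.

**Theorem 1.** For makespan with precedence constraints and release dates, every $\rho$-approximation black box yields a deterministic truthful $O(\rho)$-approximation mechanism.

**Theorem 2.** For every monotone norm $f$, with precedence constraints and release dates, every $\rho$-approximation black box yields a truthful-in-expectation mechanism with expected cost $O(\rho)\cdot\mathrm{OPT}$. Without precedence constraints, the mechanism can be made universally truthful.

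**Theorem 3.** For the weighted completion time of independent jobs with release dates, there is a deterministic truthful $O(1)$-approximation mechanism.

All three mechanisms are individually rational. Schedules and payments are computed in polynomial time, with polynomially many calls to the black box. The hidden constants are absolute, but they are large and I have not optimized them.

Using Li's algorithms as the black box gives the first two rows below.

| Problem | Previous truthful ratio | This paper |
|---|---|---|
| Makespan, precedence | $O(m^{2/3})$ | $O(\log m/\log\log m)$, deterministic |
| $\sum w_jC_j$, precedence | polynomial in $m$ | $O(\log m/\log\log m)$, randomized |
| $\sum w_jC_j$, independent jobs | polynomial in $m$ | $O(1)$, deterministic |

Any future improvement of Li's bound transfers automatically. Using an exact black box shows that, computation aside, truthfulness in expectation costs only a constant factor for every monotone norm.

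### Approach

The starting point is the *level-based proportional allocation* of Wang, Xu and Zhang [16], designed for online load balancing of independent jobs. They spread each level of jobs over a prefix of the fastest machines, in proportion to speed. The prefix is set by an estimate that is stable when one machine changes its bid. Monotonicity then holds job by job.

With precedence constraints, balanced loads do not imply a short schedule, and a black box has no stability. We recover both properties.

- For Theorem 1, we rebuild any schedule so that the work is proportional to speed, up to constants, on a prefix of the machines. For such schedules the loads do control the makespan.
- For Theorem 2, the black box defines the levels, and each level is spread over a prefix. Sampling makes the levels independent of every working machine except the fastest. A scaling argument handles that machine.

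We also use geometric batching [8], random delays [11, 13], geometrically growing machine groups [9], optimization over a bid-independent range [5], and random sampling of bidders [7].

## 2. Preliminaries

All our mechanisms first round each reported speed down to a power of two. This at most doubles the optimum. A schedule for the rounded speeds remains feasible at the true speeds with the same start times. So from now on **all speeds are powers of two**.

We order machines by decreasing speed, breaking ties by index, and write $s_{(k)}$ for the speed of rank $k$. Let $\ell=\lceil\log_2m\rceil$.

We may assume $r_j\le r_k$ whenever $j\prec k$, since raising $r_k$ to $r_j$ does not affect feasibility. Let $\mathrm{OPT}_f(u)$ be the optimum on speeds $u$ with release dates ignored. The actual optimum satisfies $\mathrm{OPT}\ge\max\{\mathrm{OPT}_f(s),f(r)\}$.

We use the following theorem of Archer and Tardos [1]. Fix the other bids, and let $W_i(\beta)$ be the (expected) work of machine $i$ when it reports speed $1/\beta$. If $W_i$ is nonincreasing and integrable, then the payment

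$$\beta W_i(\beta)+\int_\beta^\infty W_i(z)\,dz \tag{1}$$

makes the mechanism truthful and individually rational (in expectation).

In each of our mechanisms, $W_i$ is computable in polynomial time and is constant between consecutive powers of two. We will check that it vanishes beyond a threshold of polynomial bit length. Hence (1) is computable in polynomial time. The main task is to prove *monotonicity*: a machine's work is nondecreasing in its speed.

## 3. Scheduling tools

A schedule of a subset of the jobs must respect the order induced on that subset.

**Lemma 4 (batching).** Let $D_j>0$ satisfy $D_j\le D_k$ whenever $j\prec k$, and let $\alpha\ge1$. Suppose that for every $H$, every set $X\subseteq\{j:D_j\le H\}$ has a schedule of makespan at most $\alpha H$, ignoring release dates. Then at most $n$ of these schedules can be combined into a schedule of all jobs that respects release dates and has

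$$C_j\le4\alpha\max\{D_j,r_j\}.$$

*Proof.* For each integer power of two $H$, run the batch $\{j:H/2<\max\{D_j,r_j\}\le H\}$ during $[\alpha H,2\alpha H)$. These intervals are disjoint. All jobs in a batch are released before it starts, and no job lies in an earlier batch than one of its predecessors. ∎

**Replay.** *Windows* in $[0,T]$ are nonempty intervals $I_j=[a_j,\bar a_j)\subseteq[0,T]$ with $\bar a_j\le a_k$ whenever $j\prec k$. The execution intervals of any schedule are windows. The *rate* of job $j$ is $p_j/|I_j|$.

To *replay* windows, list the jobs by nondecreasing $a_j$. Give each job a machine whose speed is at least its rate. Start it at $a_j+\Delta_j$, where the delays $\Delta_j\ge0$ are nondecreasing along the list. Then:

> **(R)** If $\bar a_j\le a_k$, job $j$ finishes by the time $k$ starts. All jobs finish by $T+\max_j\Delta_j$.

So a replay respects precedence, and we need only choose delays that avoid overlaps on machines.

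**Lemma 5 (pooling).** Consider a *leader* of speed $x$ and finitely many pools $P_0,P_1,\dots$, where $P_b$ has $2^b$ machines of speed at least $y_b$. Each job has a window in $[0,T]$ and is assigned to the leader or to a pool. Let $\lambda\ge1$, and assume:

1. The leader's jobs have rate at most $x$ and total size $V$.
2. The jobs of $P_b$ have rate at most $y_b$. At every time, those whose windows contain that time have total rate at most $\lambda2^by_b$.

Then a schedule respecting this assignment, with makespan at most $64\lambda T+V/x$, can be found in deterministic polynomial time. It treats all machines of $P_b$ as having speed exactly $y_b$.

*Proof.* Multiply all window endpoints by $8\lambda$. For a job of $P_b$, let $\delta_j=p_j/(y_b|I_j|)$, using its stretched window. Then $\delta_j\le1/8$. At any time, the $\delta_j$ of the pool's jobs whose windows contain that time sum to at most $2^b/8$.

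*Choosing slots.* Cut each pool job's window into $\min\{\lfloor1/\delta_j\rfloor,4n\}$ equal slots. Each slot has length at least $p_j/y_b$. Choose one slot per job, uniformly and independently. A given point of $I_j$ lies in the chosen slot with probability at most $2\delta_j+1/(4n)$.

Let $K_b(\tau)$ count the chosen slots of pool $b$ that contain time $\tau$. Then

$$\mathbb E K_b(\tau)\le 2^b/4+1/4\le2^b/2.$$

Define

$$\Phi=\sum_b\int_0^{8\lambda T}2^b\cdot2^{K_b(\tau)-2^b}\,d\tau .$$

Independence gives $\mathbb E\,2^{K_b(\tau)}\le e^{\mathbb EK_b(\tau)}$. Therefore

$$\mathbb E\Phi\le8\lambda T\sum_{b\ge0}2^b(\sqrt e/2)^{2^b}\le56\lambda T,$$

since the series sums to $6.53\ldots$.

Conditioned on any partial choice of slots, the expected integrand is an explicit step function with $O(n^2)$ steps. The method of conditional expectations therefore finds slots with $\Phi\le56\lambda T$ in polynomial time.

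*Replaying.* Replace each pool job's window by its slot, and replay. At job $j$, raise the current delay $\Delta$ by the least $d\ge0$ such that some permitted machine has finished its earlier jobs by time $a_j+\Delta+d$. Start $j$ on that machine at that time.

Call $[a_j+\Delta,a_j+\Delta+d)$ the *pause* of $j$. Pauses are pairwise disjoint, and their lengths sum to the final delay. All earlier jobs in the list have started by the beginning of the pause.

If $j$ belongs to the leader, the leader is busy throughout the pause. These pauses total at most $V/x$.

Now let $j$ belong to $P_b$, with $d>0$. Each machine of $P_b$ runs a single job throughout the pause. Such a job $k$ satisfies $a_k\le a_j$, $\Delta_k\le\Delta$ and

$$a_k+\Delta_k+p_k/y_b\ge a_j+\Delta+d.$$

So its slot contains $[a_j,a_j+d)$. This interval therefore lies in $F_b=\{\tau:K_b(\tau)\ge2^b\}$.

Charge $d$ to the job immediately preceding $j$ on its machine. Each job is charged at most once, by at most the measure of the intersection of its slot with $F_b$. Thus the pool pauses total at most

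$$\sum_b\int_{F_b}K_b(\tau)\,d\tau\le\Phi,$$

using $K\le N2^{K-N}$ for integers $K\ge N\ge1$. By (R), the makespan is at most $8\lambda T+56\lambda T+V/x$. ∎

A *profile* is a list of virtual machines, called *lanes*. It has a *top lane* of speed $x$ and blocks $b=0,\dots,B-1$, where $B\ge0$. Block $b$ has $2^b$ lanes of speed $v_b$, and $x\ge v_0\ge v_1\ge\cdots$.

**Lemma 6 (comparison).** Fix a profile and $\lambda\ge1$. Suppose the machines of a speed vector $u$ can be partitioned into groups $G_{\rm top},G_0,\dots,G_{B-1}$ such that:

- $G_{\rm top}$ has maximum speed at most $x$ and total speed at most $Yx$;
- $G_b$ has at most $\lambda2^b$ machines, each of speed at most $v_b$.

Then $\mathrm{OPT}_f(\text{profile})\le4(64\lambda+Y)\,\mathrm{OPT}_f(u)$.

*Proof.* Take an optimal schedule on $u$, with completion times $D_j$. Given $X\subseteq\{j:D_j\le H\}$, use the execution intervals as windows. Assign the jobs of $G_{\rm top}$ to the top lane and those of $G_b$ to block $b$. Lemma 5 schedules $X$ in time $(64\lambda+Y)H$. Apply Lemma 4 with zero release dates. ∎

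Let $\mathcal V$ be the set of profiles with $x=1$, all $v_b\in\{1,\frac12,\dots,2^{-\ell}\}$, and $2^{B+1}-1\le m$. Such a profile is determined by a multiset of at most $\ell$ values from a set of size $\ell+1$. Hence $|\mathcal V|\le\binom{2\ell+1}{\ell}\le8m^2$.

The *double* of a profile has its top lane and two copies of every other lane.

**Lemma 7 (a small catalogue).** If $s_{(1)}=1$, there is a profile $v\in\mathcal V$ such that:

1. The lanes of its double can be matched to distinct machines that are at least as fast.
2. $\mathrm{OPT}_f(v)=O(\mathrm{OPT}_f(s))$ for every job set and every monotone norm $f$.

*Proof.* Put $v_b=s_{(2^{b+2}-1)}$ for $b=0,1,\dots$, for as long as this rank exists and its speed is at least $2^{-\ell}$. Let $B$ be the number of blocks obtained. Rank 1 hosts the top lane, and the ranks in $[2^{b+1},2^{b+2})$ host both copies of block $b$. This proves (1).

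For $b<B$, let $G_b$ consist of the machines with ranks in $[2^{b+2},2^{b+3})$. Every remaining machine has rank at most 3 or speed below $2^{-\ell}\le1/m$. Apply Lemma 6 with $\lambda=Y=4$. ∎

## 4. Deterministic mechanisms

### 4.1 Making a schedule proportional

**Lemma 8.** Suppose we are given a schedule of makespan $T$ on lanes of speeds $1=u_0\ge u_1\ge\dots\ge u_h$, without release dates, and the total job size exceeds $9T$. In polynomial time we can find $k\in\{1,\dots,h\}$ and a schedule on machines of speeds

$$1,u_1,u_1,\dots,u_k,u_k$$

such that the makespan is at most $30T$ and every machine of speed $u$ has work in $[Tu,13Tu]$.

*Proof.* Every job has size at most $T$. Start with the jobs of lane 0, and add arbitrary jobs until the total size is at least $T$. The resulting set $G$ has total size in $[T,2T]$. It will run on the first machine.

*Choosing the prefix.* Let $F(k)$ be the total size of the jobs outside $G$ on lanes with index greater than $k$. Let $S(k)=u_1+\dots+u_k$. We have

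$$F(0)>7T,\qquad F(h)=0,\qquad F(k)\le F(k+1)+Tu_{k+1}.$$

In particular, $F(1)>6T\ge6TS(1)$. Let $k$ be the largest index with $F(k)\ge6TS(k)$, and write $S=S(k)$. Then $1\le k<h$, and

$$6TS\le F(k)<6TS+7Tu_{k+1}\le13TS.$$

Call the jobs counted by $F(k)$ *fillers*. Each has size at most $Tu_k\le TS$.

List all jobs by start time. Cut the list as soon as the accumulated filler size reaches $2TS$. Each of the two parts then has filler size in $[2TS,11TS]$. We run the first part and then the second, which respects precedence.

*Assigning the jobs.* In the first part, the first copy of each lane $i\in\{1,\dots,k\}$ runs that lane's jobs outside $G$. The second copies share the fillers. In the second part, the two copies exchange roles.

Within a part, the *height* of a filler machine is its assigned filler size divided by its speed. In list order, give each filler to a machine of minimum height. A filler raises a height by at most $T$, so heights always differ by at most $T$. Their final speed-weighted average lies in $[2T,11T]$, so every final height lies in $[T,12T]$.

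Each copy of lane $i$ takes fillers in exactly one part, and gets work at most $Tu_i$ in the other. Its total work is therefore in $[Tu_i,13Tu_i]$.

*Timing the jobs.* Every job is on a machine at least as fast as its original lane. Replay each part, using the original execution intervals as windows, with

$$\Delta_j=(\text{minimum height just before }j)+(\text{total size of earlier }G\text{-jobs in this part}).$$

Both terms are nondecreasing along the list. There are no overlaps:

- Jobs kept on a copy of their own lane do not overlap, by (R).
- Between a job $j\in G$ and the next job of $G$, the second term grows by $p_j$.
- Between consecutive fillers on one machine, the first term grows by the running time of the earlier filler, because that machine has minimum height on both occasions.

All delays are at most $14T$, so each part takes at most $15T$. ∎

### 4.2 Proof of Theorem 1

We may ignore release dates, because postponing the whole schedule by $\max_jr_j$ adds at most $\mathrm{OPT}$.

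A *plan* is a partition of the jobs into $m$ bundles, some possibly empty. For every $v\in\mathcal V$, run $\mathcal A$ on $v$, and let $T_v$ be the makespan obtained. If the total job size is at most $9T_v$, let the plan $\Pi_v$ put all jobs in one bundle. Otherwise let its nonempty bundles be the machines' job sets from Lemma 8. These plans do not depend on the bids, and they have two properties.

**(P1)** The nonempty bundles of $\Pi_v$ can be placed on distinct lanes of the double of $v$ so that work divided by speed is at most $13T_v$ on every lane.

**(P2)** If the bundles of $\Pi_v$ are placed on distinct machines of any speeds with $\max_iW_i/s_i\le M$, then we can compute a schedule with this assignment and makespan at most $30M$.

Property (P1) is immediate, as is (P2) for a single bundle. Otherwise, a bundle built for speed $u$ has size at least $T_vu$. Its machine thus has speed at least $uT_v/M$. Multiplying the start times from Lemma 8 by $M/T_v$ proves (P2).

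**The mechanism.** Among all plans $\Pi_v$ and all bijections from bundles to machines, choose one minimizing

$$\sum_i(W_i/s_i)^\ell,$$

breaking ties by any fixed rule. Schedule it using (P2). For each plan, matching larger bundles to faster machines is optimal, so this takes polynomial time.

**Monotonicity.** Suppose machine $i$ gets work $W_i$ at speed $s_i$ and work $W_i'$ at speed $s_i'>s_i$. Adding the two optimality inequalities gives

$$\big(W_i^\ell-(W_i')^\ell\big)\big(s_i^{-\ell}-(s_i')^{-\ell}\big)\le0. \tag{2}$$

Hence $W_i\le W_i'$.

The profile without blocks yields the one-bundle plan. So machine $i$ gets no work once $\min_jp_j/s_i>\sum_jp_j/s_{i'}$ for some other machine $i'$. Thus the payments (1) apply.

**Approximation.** Scale so that $s_{(1)}=1$, and take $v$ from Lemma 7. By (P1), the minimized sum is at most $m(13T_v)^\ell$. Since $m^{1/\ell}\le2$, the chosen assignment has $\max_iW_i/s_i\le26T_v$. By (P2), its makespan is at most

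$$780\,T_v\le780\rho\,\mathrm{OPT}_f(v)=O(\rho)\,\mathrm{OPT}. \qquad ∎$$

### 4.3 Proof of Theorem 3

For each integer $d$, let $J_d=\{j:4^d\le w_j/p_j<4^{d+1}\}$. On a nonempty class $J_d$, consider the objective $g(C)=\sum_{j\in J_d}p_jC_j$.

For an assignment of $J_d$ with works $W_{i,d}$, put $Q_d=\sum_iW_{i,d}^2/s_i$. Every schedule with this assignment has $g(C)\ge Q_d/2$. Indeed, without idle time a machine contributes $(W_{i,d}^2+\sum p_j^2)/(2s_i)$, where the sum is over its jobs.

**The assignment.** For each $v\in\mathcal V$, run a deterministic constant-factor algorithm for $g$ on $J_d$, such as the $3/2$-approximation for weighted completion time of [14]. Keep the resulting partition as a plan. Among these plans and all bijections to machines, choose one minimizing $Q_d$.

Argument (2), with exponent 2, shows that each $W_{i,d}$ is monotone. Hence so is $W_i=\sum_dW_{i,d}$. As before, the one-bundle plans ensure that a sufficiently slow machine gets nothing.

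**Approximation.** By Lemma 7, $Q_d$ is at most a constant times the optimum of $g$ for $J_d$ on the actual speeds. That optimum is at most $4^{-d}\sum_{j\in J_d}w_jC_j^*$, where $C^*$ is optimal for the whole instance. Therefore

$$\sum_d4^dQ_d=O(\mathrm{OPT}).$$

First ignore release dates, and let each machine run its classes in decreasing order of $d$. Call the completion times $D_j$. Fix machine $i$ and put $z_d=2^dW_{i,d}$. Its contribution to $\sum_jw_jD_j$ is at most

$$\frac1{s_i}\sum_{d\le d'}4^{d+1}W_{i,d}W_{i,d'}=\frac4{s_i}\sum_{k\ge0}2^{-k}\sum_dz_dz_{d+k}\le\frac8{s_i}\sum_dz_d^2,$$

by Cauchy–Schwarz. Summing over machines gives $f(D)\le8\sum_d4^dQ_d=O(\mathrm{OPT})$.

Finally, apply Lemma 4 with $\alpha=1$, using restrictions of this schedule. The assignment is unchanged, release dates are respected, and the cost is at most $4(f(D)+f(r))=O(\mathrm{OPT})$. ∎

## 5. Arbitrary monotone norms: proof of Theorem 2

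### 5.1 The mechanism

**Step 1: roles.** Mark each machine independently with probability $1/4$. All marked machines except the first marked one in the speed order are *observers*, and they receive no work. The first machine overall is the *leader*. It is never an observer, and we call its speed $x$. The remaining machines are *helpers*.

Let $o_1\ge o_2\ge\cdots$ be the observers' speeds. For every $b\ge0$ such that there are at least $2^{b+1}-1$ observers, create a block of $2^b$ lanes of speed

$$v_b=o_{2^{b+1}-1}.$$

If there is no observer, or if $x>2^\ell v_0$, we are in the *solo case*. Give all jobs to the leader, schedule them by $\mathcal A$, and add release dates by Lemma 4 with $\alpha=1$. Otherwise continue.

**Step 2: checkpoints.** For $t=0,\dots,\ell$, run $\mathcal A$ on the profile consisting of these blocks and a top lane of speed $x_t=2^tv_0$. This profile has at most $m$ lanes. Call the schedule $\sigma_t$ and its completion times $C^t$, and put $g_t=x_tf(C^t)$.

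Declare $\ell$ a *checkpoint*. Scan $t=\ell-1,\dots,0$, and declare $t$ a checkpoint if $g_t<g_e/4$, where $e$ is the most recently declared checkpoint. The schedules and checkpoints depend only on the observers' bids.

Now let $t$ be the index with $x=x_t$. Let $e_0$ be the smallest checkpoint that is at least $t$, and let $e_1>e_2>\cdots$ be all smaller checkpoints. Call the schedules $\sigma_{e_0},\sigma_{e_1},\dots$ *active*. By construction,

$$g_{e_q}\le4^{1-q}g_t. \tag{3}$$

**Step 3: the leader's jobs.** *Level $v$* consists of the non-top lanes of speed $v$. Let $N_v$ be the number of non-top lanes of speed at least $v$. Thus $N_v=2^{b+1}-1$, where $b$ is the last block of the level.

Level $v$ is *served* if at least $N_v$ helpers have speed at least $v$. In that case, let $E_v$ be the set of the first $N_v$ helpers.

The leader takes every job that, in at least one active schedule, lies

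- on the top lane, or
- on the heaviest lane of its level (the lane with most work, ties broken by lane index), or
- in an unserved level.

Every remaining job lies in a served level of $\sigma_{e_0}$.

**Step 4: spreading each level over its prefix.** There are two versions.

*(a) Without precedence constraints.* Map the $k$-th lane of each served level $v$ to the member of $E_v$ with the $k$-th smallest machine index. Each remaining job goes to the image of its lane in $\sigma_{e_0}$.

*(b) In general.* Map the lanes of each served level $v$ into $E_v$ by a uniformly random injection. Let pool $P_b$ consist of the helpers whose ranks among helpers lie in $[2^b,2^{b+1})$. Each $E_v$ is a union of complete pools, and we use only pools contained in some $E_v$. Assign each remaining job to the pool containing the image of its lane in $\sigma_{e_0}$.

**Step 5: timing.** Define

$$D_j=\max_q\ 2^q\,\frac{x_{e_q}}x\,C_j^{e_q}.$$

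These values are nondecreasing along $\prec$. Apply Lemma 4, scheduling each batch by Lemma 9 below. In version (b), finish by permuting the machines' schedules within each pool, uniformly and independently at random.

### 5.2 Feasibility and cost

Let $U$ be the number of lanes in unserved levels.

**Lemma 9.** Every set $X\subseteq\{j:D_j\le H\}$ can be scheduled in polynomial time, respecting the assignment above, with makespan at most $(134+2U)H$. In version (b), the schedule remains feasible under permutations within pools.

*Proof.* We first bound the leader's work. In $\sigma_{e_q}$, the jobs of $X$ finish by time $2^{-q}Hx/x_{e_q}$. Level speeds are distinct powers of two, so the lanes taken by the leader from this schedule have total speed at most

$$x_{e_q}+2v_0+Uv_0\le(3+U)x_{e_q}.$$

They contribute work at most $(3+U)2^{-q}Hx$. Summing over $q$, the leader's jobs in $X$ have total size $V\le(6+2U)Hx$.

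As windows, use the execution intervals of $\sigma_{e_0}$, stretched by $x_{e_0}/x\ge1$. For jobs in $X$, these lie in $[0,H]$. Top-lane jobs have rate $x$, and jobs of level $v$ have rate at most $v\le x$.

Each helper is the image of at most one lane per level, and only of lanes no faster than itself. In version (a), these lanes have total speed at most twice the helper's speed. It can therefore run its jobs of $X$ consecutively within time $2H$, and the leader needs time $V/x$.

In version (b), let $y_b$ be the largest served $v$ with $P_b\subseteq E_v$. All machines of $P_b$ have speed at least $y_b$. The lanes mapped into $P_b$ each have speed at most $y_b$, and their total speed is at most $2\cdot2^by_b$. Lemma 5 with $\lambda=2$ gives makespan at most $128H+V/x$. It treats the machines within each pool as identical. ∎

By (3),

$$f(D)\le\sum_q2^qg_{e_q}/x\le8f(C^t).$$

Let $\mathbf v$ be the profile with the blocks of Step 1 and top speed $x$. Outside the solo case, Lemmas 4 and 9 give

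$$f(C)\le4(134+2U)\big(8\rho\,\mathrm{OPT}_f(\mathbf v)+f(r)\big). \tag{4}$$

In the solo case, $\mathbf v$ has total speed at most $2x$. By Lemma 6, with all its lanes in $G_{\rm top}$, the leader alone has optimum $O(\mathrm{OPT}_f(\mathbf v))$. So the cost in that case is $O(\rho\,\mathrm{OPT}_f(\mathbf v)+f(r))$.

It remains to analyze the sample. Read the marks in speed order, and extend them to an infinite independent sequence. Let $\pi_b$ be the position of the $2^{b+1}$-th mark. Block $b$ exists exactly when $\pi_b\le m$, and then $v_b=s_{(\pi_b)}$.

Call $b$ *good* if $4\cdot2^b<\pi_b\le16\cdot2^b$, and *bad* otherwise. Hoeffding's inequality, applied to the first $4\cdot2^b$ and the first $16\cdot2^b$ coins, gives

$$\Pr[b\text{ is bad}]\le2\exp(-2^{b-1}).$$

Put $Z=1+\sum_{b\text{ bad}}2^b$. By Minkowski's inequality,

$$\sqrt{\mathbb EZ^2}\le1+\sum_{b\ge0}2^b\sqrt2\,\exp(-2^{b-2})=O(1).$$

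*Few lanes are unserved.* Suppose the last block $b$ of level $v$ is good. The first $\pi_b$ machines include $2^{b+1}-1$ observers and the leader. So they include $\pi_b-2^{b+1}>N_v$ helpers, all of speed at least $v$, and the level is served. A level ending at block $b$ has fewer than $2^{b+1}$ lanes. Hence $U\le2Z$.

*The profile is fast enough.* For good $b$, let $G_b$ consist of the machines with ranks in $[16\cdot2^b,32\cdot2^b)$. If $G_b$ is nonempty, then block $b$ exists and all speeds in $G_b$ are at most $v_b$. For bad $b$, let $G_b$ be empty. At most $15+16(Z-1)\le16Z$ machines remain, and we put them in $G_{\rm top}$. Lemma 6 gives $\mathrm{OPT}_f(\mathbf v)=O(Z)\,\mathrm{OPT}$.

Substituting into (4), or into the bound for the solo case, gives $f(C)=O(\rho Z^2)\,\mathrm{OPT}$. The expected cost is therefore $O(\rho)\,\mathrm{OPT}$.

### 5.3 Monotonicity

Fix the marks and all bids except that of machine $i$. As its speed increases, $i$ moves forward in the order. Its role goes from observer to helper to leader, possibly skipping stages. As an observer, it has no work.

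Over the whole range in which $i$ is not an observer, the set of observers is fixed. If $i$ is unmarked, this is immediate. If $i$ is marked, the observers in this range are exactly the other marked machines. Thus the blocks, the schedules $\sigma_t$ and the checkpoints are also fixed in this range.

**While $i$ is a helper.** The leader and its speed are fixed. In the solo case, $i$ gets nothing throughout. Otherwise the active schedules are fixed, and the following hold as $i$ speeds up:

- A served level remains served. Hence the leader's job set can only shrink.
- Once level $v$ is served and $i\in E_v$, the set $E_v$ stays the same.

In version (a), machine $i$ therefore keeps every job it had.

In version (b), a remaining job of level $v$ goes to a pool $P_b\subseteq E_v$ with probability $2^b/N_v$. After the final permutation, it is on each member of $E_v$ with probability exactly $1/N_v$. Let $R_v$ be the total size of the jobs of level $v$ in $\sigma_{e_0}$ that the leader does not take. The expected work of $i$ is

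$$\sum_{v\text{ served}:\ i\in E_v}\frac{R_v}{N_v}. \tag{5}$$

Both the set of terms and each $R_v$ can only grow.

**While $i$ is the leader.** The helpers and their speeds are fixed, so the served levels are fixed. As $x$ increases, the set of active schedules grows, and so does the leader's job set. Once the solo case is reached, it persists and the leader has all jobs.

**From helper to leader.** Compare a bid at which $i$ is a helper with a higher bid at which it is the leader. We may assume that neither gives the solo case, since otherwise the comparison is immediate.

Let $\sigma$ be the schedule $\sigma_{e_0}$ at the lower bid. The (expected) work that $i$ gets from each level is at most the work on that level's heaviest lane in $\sigma$. In version (a), this holds because $i$ gets at most one lane of the level. In version (b), it follows from (5), because the level has at most $N_v$ lanes.

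At the higher bid, $i$ is at least as fast as the former leader. So $\sigma$ is still active, and $i$ receives all jobs on the heaviest lane of every level of $\sigma$. Its work has not decreased.

**Payments.** If $i$ is slower than every other machine, it is neither the leader nor a member of any $E_v$, so it gets no work. For fixed marks, its (expected) work at any bid is computable in polynomial time, using (5) in version (b). We apply (1) conditionally on the marks.

Version (b) is then truthful in expectation. Version (a) has no randomness besides the marks, so it is universally truthful. This proves Theorem 2. ∎

## 6. What remains open

Theorem 2 uses randomization. I do not know whether a deterministic constant-loss reduction exists for every monotone norm. The best constant in Theorem 3 is also open; by [1], it is at least $2/\sqrt3$.
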